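# Split twistor lines, infinite cyclic covers and Weil classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A compact twistor line in the period domain of complex tori preserves no polarization. We study two kinds of families that do preserve one: split twistor lines, and Prym varieties of infinite cyclic covers of curves. A class that is algebraic along one split twistor line is algebraic on the whole Mumford–Tate domain of the line. The Prym varieties of infinite cyclic covers satisfy no Schottky relations. Consequently, Schoen's theorem on finite cyclic covers extends to infinite cyclic covers if and only if all Weil classes, for all CM fields, are algebraic. For a plane quartic, this extension is equivalent to a reciprocity law for zero-cycles.

## Introduction

Let $V$ be a rational vector space with a lattice $V_{\mathbb Z}$. The period domain $Compl$ consists of the complex structures $I$ on $V_{\mathbb R}$, and $A_I$ denotes the torus $(V_{\mathbb R}/V_{\mathbb Z},I)$. Two anticommuting complex structures span a sphere in $Compl$, called a *twistor line*.

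Buskin and Izadi [BI] connect any two periods in a component of $Compl$ by a generic chain of such lines. Their motivation is Verbitsky's theorem, which carries suitable bundles, and hence their Chern classes, along these chains. They also show that no Kähler class stays of Hodge type along a twistor line. This is a serious restriction, because on non-algebraic tori Weil classes need not be Chern classes of coherent sheaves [V].

Let $E$ be a CM field. An abelian variety $A$ with $E\subset \operatorname{End}(A)_{\mathbb Q}$ is of *Weil type and rank $2n$* if every embedding of $E$ occurs exactly $n$ times in $H^{1,0}(A)$. Its *Weil classes* are the elements of
$$W(A)=\textstyle\bigwedge^{2n}_E H^1(A,\mathbb Q)\subset H^{2n}(A,\mathbb Q).$$
They are Hodge classes. We call $A$ *split* if the hermitian form of some $E$-compatible polarization is hyperbolic.

For imaginary quadratic $E$, Markman proved that Weil classes are algebraic on split fourfolds, using twistor lines [M1], and then on all fourfolds and split sixfolds [M2]. The preprint [O] proves the Hodge conjecture for CM abelian varieties. An announced proof for split eightfolds was withdrawn; see [LS].

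**This paper falls short of proving a new case of the Hodge conjecture.** It proves density theorems, which reduce the conjecture for Weil classes to particular families and, in degree four, to an explicit identity.

Let $I,R$ be anticommuting operators with $I^2=-1$ and $R^2=1$. The disc
$$S=\{aI+bR+cIR \mid a^2-b^2-c^2=1,\ a>0\}\subset Compl$$
is a *split twistor line*. It is a component of a line of type $\mathbb H(1)$ in the sense of Buskin [B]. We call $S$ *polarized* if one rational form $\Omega$ polarizes all its points.

Let $H\cong SL_2(\mathbb R)$ be the norm one group of the algebra generated by $I$ and $R$. Let $L$ be the smallest $\mathbb Q$-subgroup of $GL(V)$ containing $H$, and put $D_S=L(\mathbb R)^+\cdot I$. The group $L$ is the generic Hodge group along $S$, and $D_S$ is its Mumford–Tate domain.

**Theorem 1.** *Let $S$ be a polarized split twistor line.*

1. *A rational class that is algebraic at uncountably many points of $S$ is algebraic at every point of $D_S$.*
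2. *Suppose that a coherent sheaf on $A_I$ extends flatly over every infinitesimal neighborhood of $I$ in $S$. Then its Chern classes are algebraic at every point of $D_S$.*
3. *Through every point of the period domain $\mathcal D$ of split abelian varieties of Weil type there is such a line with $D_S=\mathcal D$.*

Now let $C$ be a curve of genus $n+1\ge2$, and let $\widetilde C\to C$ be an infinite cyclic unramified cover. Suppose that $E=\mathbb Q(\zeta)$ with $\zeta\bar\zeta=1$. Letting the deck transformation act as $\zeta$ gives a split abelian variety $P(C,\zeta)$ of Weil type and rank $2n$, defined up to isogeny (Section 3).

If $\zeta$ is a root of unity, this is the generalized Prym variety of a finite cover, and Schoen proved that its Weil classes are algebraic [S]. These varieties depend on at most $3n$ parameters, while $\dim\mathcal D=n^2[E:\mathbb Q]/2$. For all other $\zeta$ this difference in dimension does not matter.

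**Theorem 2.** *Suppose that $\zeta$ is not a root of unity.*

1. *The periods of the varieties $P(C,\zeta)$, for $C$ in Teichmüller space, lie in no proper closed analytic subset of $\mathcal D$.*
2. *The Weil classes of $P(C,\zeta)$ are algebraic for very general $C$ of genus $n+1$ if and only if Weil classes are algebraic on every split abelian variety of rank $2n$ over $E$.*
3. *This holds in every genus if and only if Weil classes are algebraic on every abelian variety of Weil type over $E$, split or not.*

Every CM field has such a generator $\zeta$, namely $u/\bar u$ for a general $u\in E$.

Schoen's cycles come from the canonical system $|K_C|$. For every $\zeta$, this system gives a map
$$z\colon |K_C|=\mathbb P^n\longrightarrow CH_0\big(P(C,\zeta)^{2n}\big)_{\mathbb Q},$$
defined in Section 4. Locally in the analytic topology it is a holomorphic family of zero-cycles. For a root of unity it is an algebraic family, and so it is constant.

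**Theorem 3.** *Suppose that $\zeta$ is not a root of unity and that $C$ is not hyperelliptic. If the Weil classes of $P(C,\zeta)$ are algebraic, then $z=0$. Conversely, if $C$ has genus three and $z$ is constant, then they are algebraic.*

**Corollary 4.** *Weil classes of degree four are algebraic on all split abelian varieties over $E$ if and only if $z$ is constant for every plane quartic. For imaginary quadratic $E$ and non-hyperelliptic $C$ of genus three or four, $z=0$.*

The first assertion combines Theorems 2 and 3. The second follows from Theorem 3 and [M2].

**Remark.** Theorem 1 is a short application of Ratner's theorem. It can also be deduced from the Ax–Lindemann theorem [PT]. The action of Dehn twists used for Theorem 2 is the one familiar from Prym representations [L], and period maps of unitary local systems with non-discrete monodromy occur in [DM]. The new point is that, for an infinite cover, this monodromy preserves the rational structure but no lattice.

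Section 1 describes the locus where a class is algebraic and gives coordinates on $\mathcal D$. Sections 2, 3 and 4 prove Theorems 1, 2 and 3.

## 1. The locus where a class is algebraic

**1.1.** Fix a rational symplectic form $\Omega$ on $V$, and let $\mathfrak S\subset Compl$ be the Siegel space of periods that it polarizes. For $\alpha\in\bigwedge^{2p}V^*$ and $d\ge1$, let $Z_d(\alpha)$ be the set of $I\in\mathfrak S$ for which
$$m\alpha=[Y_+]-[Y_-],$$
where $1\le m\le d$ and $Y_\pm$ are effective cycles on $A_I$ of $\Omega$-degree at most $d$. The class $\alpha$ is algebraic exactly on $\bigcup_d Z_d(\alpha)$.

**Lemma 1.1.** *Each $Z_d(\alpha)$ is a closed analytic subset of $\mathfrak S$, invariant under the stabilizer of $\alpha$ in $Sp(V_{\mathbb Z},\Omega)$.*

*Let $f\colon T\to\mathfrak S$ be holomorphic, with $T$ a connected manifold. Suppose that $\alpha$ is algebraic at $f(t)$ for a set of $t$ that is contained in no countable union of proper analytic subsets. Then $f(T)\subset Z_d(\alpha)$ for some $d$.*

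*Proof.* The family over $\mathfrak S$ is pulled back from a projective family over a moduli space with level structure. Its relative Chow variety of cycles of bounded degree is therefore proper over $\mathfrak S$, and the cycle class is locally constant on it. Remmert's theorem shows that $Z_d(\alpha)$ is closed analytic.

An element of the stabilizer gives an isomorphism of polarized abelian varieties preserving $\alpha$, which proves invariance. Finally, the analytic sets $f^{-1}(Z_d(\alpha))$ cannot all be proper. ∎

**1.2. The split domain.** Let $V=E^{2n}$, with basis $a_1,\dots,a_n,b_1,\dots,b_n$. Give it the skew-hermitian form, linear in the first variable, with
$$\langle a_i,b_j\rangle=\delta_{ij},\qquad \langle a_i,a_j\rangle=\langle b_i,b_j\rangle=0.$$
Put $\Omega=\operatorname{Tr}_{E/\mathbb Q}\langle\ ,\ \rangle$. Let $\mathcal D\subset\mathfrak S$ consist of the periods commuting with $E$. Every split abelian variety of rank $2n$ is $E$-isogenous to some $A_I$ with $I\in\mathcal D$.

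Choose a set $\Phi$ of embeddings of $E$, one from each conjugate pair. For $\sigma\in\Phi$, the $\sigma$-eigenspace of $H^{1,0}(A_I)$ has a unique basis with $\omega_i(a_j)=\delta_{ij}$. The matrices $\tau^\sigma_{ij}=\omega_i(b_j)$ identify $\mathcal D$ with the tube domain
$$\{X+iY\mid X,Y\in\mathcal H,\ Y>0\},\qquad \mathcal H=\operatorname{Herm}_n(E)\otimes\mathbb R=\prod_{\sigma\in\Phi}\operatorname{Herm}_n(\mathbb C).$$
It is homogeneous under $G(\mathbb R)=\prod_\Phi SU(n,n)$, where $G$ is the special unitary group of $V$, viewed over $\mathbb Q$.

For $v=\sum v_ia_i$, the transvections $x\mapsto x\pm\langle x,v\rangle v$ fix the $a_j$ and send $b_j$ to $b_j\mp\bar v_jv$. They therefore act on $\mathcal D$ as the two translations by $\pm vv^*$, where $vv^*=(v_i\bar v_j)$.

**Lemma 1.2.** *A closed analytic subset of $\mathcal D$ containing a translate $\tau+\mathcal H$ is all of $\mathcal D$.*

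*Proof.* Its local equations at $\tau$ vanish on a maximal totally real subspace, so they vanish identically. The domain is connected. ∎

## 2. Propagation from one split twistor line

**2.1.** We use the following form of Ratner's orbit closure theorem ([R], together with [Sh, Proposition 3.2]).

*Let $H\subset GL(V_{\mathbb R})$ be generated by unipotent one-parameter subgroups, and let $L$ be the smallest $\mathbb Q$-group containing it. Put $\Gamma=L(\mathbb R)^+\cap GL(V_{\mathbb Z})$. Then $\Gamma H$ is dense in $L(\mathbb R)^+$.*

*Proof of Theorem 1(1).* A proper analytic subset of the disc $S$ is countable. Lemma 1.1 therefore gives $S\subset Z_d(\alpha)$ for some $d$.

In particular, $\alpha$ and $\Omega$ are fixed by the circles $e^{t\lambda}$ for all $\lambda\in S$. These circles generate $H$, because $S$ spans its Lie algebra. Both tensors are rational, so they are fixed by $L$.

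Thus the closed set $Z_d(\alpha)$ is $\Gamma$-invariant. It contains $\Gamma\cdot S=\Gamma H\cdot I$, which is dense in $D_S$. ∎

**2.2.** *Proof of Theorem 1(2).* Let $\mathcal F$ be the sheaf and $t$ a coordinate on $S$ vanishing at $I$. Choose a relatively ample $\mathcal O(1)$, and choose $m$ so that $\mathcal F(m)$ is globally generated with no higher cohomology. The evaluation map defines a point $q$ of the relative Quot space $Q\to S$.

Sections of $\mathcal F(m)$ lift to every infinitesimal extension of $\mathcal F$. So $Q\to S$ has sections through $q$ modulo every power of $t$, and $t$ is not nilpotent in $\mathcal O_{Q,q}$.

Some local irreducible component at $q$ therefore maps nonconstantly to $S$, and its image contains an open set. The Chern classes of the universal quotient are locally constant on $Q$. Hence the classes $c_p(\mathcal F)$ are algebraic on an open subset of $S$, and part (1) applies. ∎

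**2.3.** *Proof of Theorem 1(3).* Write $V=\mathbb Q^2\otimes E^n$. The action of $M_2(\mathbb R)$ on the first factor gives the split twistor line $\{w\cdot\mathbb 1\mid \operatorname{Im}w>0\}\subset\mathcal D$. Translating by $G(\mathbb R)$, we obtain a line $S$ through any prescribed point. Let $K$ be the stabilizer of that point, a connected compact group.

In the Cartan decomposition $\mathfrak g=\mathfrak k\oplus\bigoplus_\sigma\mathfrak p_\sigma$, the $\mathfrak p_\sigma$ are pairwise non-isomorphic irreducible $K$-modules. The tangent plane of $S$ projects nontrivially to each of them. So the conjugates $\operatorname{Ad}(k)\mathfrak h$, for $k\in K$, generate $\mathfrak g$.

It follows that, for each proper $\mathbb Q$-subgroup $L'\subset G$, the condition $kHk^{-1}\subset L'(\mathbb R)$ defines a proper real-analytic subset of $K$. There are countably many $L'$. For $k$ outside all these subsets, the line $kS$ has $L=G$, and so $D_{kS}=\mathcal D$. ∎

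## 3. Prym varieties of infinite cyclic covers

**3.1.** Let $\Sigma$ be the surface underlying $C$. The mapping class group acts transitively on the surjections $\pi_1(\Sigma)\to\mathbb Z$. We may therefore write $\Sigma$ as a torus with $n$ handles attached inside a disc, in such a way that the cover is pulled back from the torus. Then $\widetilde\Sigma$ is an infinite cylinder with $n$ handles attached at each level $k\in\mathbb Z$.

Let $t$ be the deck transformation, and let $a_i,b_i$ be the standard cycles on the handles of level zero. As a $\mathbb Z[t^{\pm1}]$-module, $H_1(\widetilde\Sigma,\mathbb Z)$ is the sum of the free module on these cycles and a trivial module generated by the core of the cylinder. Since $\zeta\neq1$, sending $t$ to $\zeta$ gives
$$V=H_1(\widetilde\Sigma,\mathbb Z)\otimes_{\mathbb Z[t^{\pm1}]}E=E^{2n},\qquad \langle x,y\rangle=\sum_k(x\cdot t^ky)\,\zeta^k .$$
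This is the space of Paragraph 1.2.

For an embedding $\sigma$ of $E$, let $F_\sigma$ be the space of holomorphic one-forms on $\widetilde C$ with $t^*\omega=\sigma(\zeta)\omega$. These are the holomorphic forms on $C$ with values in a nontrivial unitary local system of rank one. Riemann–Roch gives $\dim F_\sigma=n$.

Hodge theory with unitary coefficients shows that $\bigoplus_\sigma F_\sigma\subset V^*_{\mathbb C}$ is the $(1,0)$-part of a Hodge structure polarized by $\Omega$. This defines $P(C,\zeta)$ and a holomorphic period map
$$f\colon\mathcal T_{n+1}\longrightarrow\mathcal D$$
on Teichmüller space. From now on $\zeta$ is not a root of unity.

**Lemma 3.1.** *The ring $\Lambda=\mathbb Z[\zeta,\zeta^{-1}]$ is dense in $E\otimes\mathbb R$.*

*Proof.* Otherwise some nontrivial character of $E\otimes\mathbb R$ vanishes on $\Lambda$. That is, $\operatorname{Tr}(y\Lambda)\subset\mathbb Z$ for some $y\ne0$. Since $\Lambda$ spans $E$, we have $y\in E$, so $y$ is invertible.

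Choose a lattice $\Lambda_0\subset\Lambda$ of full rank. As $\Lambda\Lambda_0\subset\Lambda$, the group $y\Lambda$ lies in the dual lattice of $\Lambda_0$. Hence $\Lambda$ is finitely generated as a group, and $\zeta$ is an algebraic integer. All its conjugates have modulus one, so Kronecker's theorem makes it a root of unity, a contradiction. ∎

**Proposition 3.2.** *The image of $f$ is invariant under translation by a dense subgroup of $\mathcal H$.*

*Proof.* Let $c$ be a simple closed curve on $\Sigma$ with a closed lift $\tilde c$, of class $v\in V$. The Dehn twist about $c$ lifts to the product of the twists about all the curves $t^k\tilde c$. This lift acts on $V$ by
$$x\longmapsto x\pm\sum_k(x\cdot t^k\tilde c)\,\zeta^kv=x\pm\langle x,v\rangle v .$$
The period map is equivariant. So if $v$ lies in the span of the $a_i$, the image of $f$ is invariant under translation by $\pm vv^*$.

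Cut $\Sigma$ along $a_1,\dots,a_n$. The result is a torus with $2n$ holes, whose boundaries at level zero have classes $\pm a_i$.

Fix two holes and an integer $k$. There is an embedded arc between them whose lift starts at level zero and ends at level $k$. To obtain it, start with a short arc and drag the second hole $k$ times around the torus by an isotopy fixing the other holes.

The boundary of a regular neighborhood of the arc and the two holes is a simple closed curve with a closed lift. We obtain in this way the classes
$$a_i+\zeta^ka_j\quad(i\ne j),\qquad (1-\zeta^k)a_i,$$
in addition to the classes $a_i$ themselves.

Write $e_{ij}$ for the matrix units. The group generated by the corresponding matrices $vv^*$ contains
$$e_{ii},\qquad \zeta^ke_{ji}+\zeta^{-k}e_{ij},\qquad(\zeta^k+\zeta^{-k})e_{ii}$$
for all $k$. It therefore contains $N+N^*$ for every $N\in M_n(\Lambda)$. By Lemma 3.1 it is dense in $\mathcal H$. ∎

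**3.2.** *Proof of Theorem 2.* By Proposition 3.2, the closure of the image of $f$ contains a translate of $\mathcal H$. Lemma 1.2 gives (1).

Suppose that a Weil class $\alpha$ is algebraic for very general $C$. Lemma 1.1 puts the image of $f$ inside a single set $Z_d(\alpha)$. By (1), this set contains $\mathcal D$. This proves (2), the converse being immediate.

For (3) we use the standard product argument. Let $A$ be of Weil type and rank $2n$, with hermitian form $h$. The number $\delta=(-1)^n\det h$ is totally positive. Choose $B$ of Weil type and rank two with hermitian form $\langle1,-\delta\rangle$.

By Landherr's theorem, hermitian forms over $E$ are classified by rank, signatures and determinant modulo norms. Hence $A\times B$ is split, and its Weil classes are algebraic by (2) in genus $n+2$.

Write $w_\sigma$ for a generator of the $\sigma$-component of a complexified Weil space. Then $w_\sigma(A)\boxtimes w_\sigma(B)$ is a complex combination of algebraic classes. So is $w_{\bar\sigma}(B)$, by the Lefschetz $(1,1)$ theorem.

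Let $\theta$ be the polarization of $B$. Multiply the first class by $w_{\bar\sigma}(B)\,\theta^{\dim B-2}$ and push forward to $A$. The class $w_\sigma(B)$ is primitive, so by the Hodge index theorem the result is a nonzero multiple of $w_\sigma(A)$. This holds for every $\sigma$, and therefore $W(A)$ is algebraic. ∎

## 4. A reciprocity law for zero-cycles

**4.1. The symbol.** Put $P=P(C,\zeta)$ and $r=2n$. The Chow motive of $P$ has a summand $h_1(P)$ with
$$\operatorname{End}h_1(P)=\operatorname{End}(P)_{\mathbb Q},\qquad CH_0(h_1(P))=P(\mathbb C)\otimes\mathbb Q,$$
and the component of $[y]$ in it is $y$; see [Sc].

The algebra $E^{\otimes r}$ acts on $h_1(P)^{\otimes r}$. Let $p$ be the projector on $P^r$ obtained by composing three commuting projectors:

- the projector onto $h_1(P)^{\otimes r}$;
- the idempotent belonging to the multiplication map $E^{\otimes r}\to E$;
- the average of the permutations of the factors.

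The symbol
$$\{y_1,\dots,y_r\}=p_*[(y_1,\dots,y_r)]\in CH_0(P^r)_{\mathbb Q}$$
is symmetric and $E$-multilinear on $P(\mathbb C)\otimes\mathbb Q=V_{\mathbb R}/V$.

In cohomology, $p^*$ projects onto $\bigwedge_E^rH^1(P,\mathbb Q)\subset H^1(P,\mathbb Q)^{\otimes r}$. This space is algebraic if and only if $W(P)$ is. One passes between the two by restricting to the diagonal, or by pulling back under the sum map and applying $p^*$.

**4.2. The map $z$.** Let $\widehat C$ be the universal cover of $C$. Put $\pi=\pi_1(C)$, and let $\chi\colon\pi\to\zeta^{\mathbb Z}$ be the character of the cover. Integrating the forms in $\bigoplus F_\sigma$ gives a holomorphic map $u\colon\widehat C\to V_{\mathbb R}$ with
$$u(\gamma x)=\chi(\gamma)u(x)+\lambda(\gamma).$$
For $\gamma\in\ker\chi$, the vector $\lambda(\gamma)$ is the homology class of $\gamma$. Thus $\lambda(\ker\chi)=\Lambda^{2n}$.

Since $\zeta-1$ is invertible, we can translate $u$ so that $\lambda$ vanishes on an element mapping to $\zeta$. Then $\lambda(\pi)\subset V$, and $u$ induces
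$$\bar u\colon\widetilde C\to V_{\mathbb R}/V,\qquad \bar u(tx)=\zeta\,\bar u(x).$$

Take the quotient of $\widetilde C^r$ by the permutations and by the translations $(t^{k_1},\dots,t^{k_r})$ with $\sum k_i=0$. This is an infinite cyclic cover of $\operatorname{Sym}^rC$. It is unramified, because all point stabilizers are finite. Its restriction to $|K_C|=\mathbb P^n$ is therefore trivial, and we fix a section.

For $D\in|K_C|$, let $(x_1,\dots,x_r)$ represent the value of this section, and set
$$z(D)=\{\bar u(x_1),\dots,\bar u(x_r)\}.$$
Symmetry and $E$-multilinearity show that $z(D)$ does not depend on the representative.

**4.3.** Assume that $C$ is not hyperelliptic. Let $Y\subset C^r$ consist of the ordered reduced canonical divisors. It is connected, because the monodromy of a general hyperplane section is the full symmetric group [ACGH, III.1].

Lift its universal cover $\widehat Y$ to $\widehat C^r$, compatibly with the chosen section. Composing with $u$ on each factor gives a holomorphic map $U\colon\widehat Y\to V_{\mathbb R}^r$.

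**Proposition 4.1.** *The image of $U$ is dense.*

*Proof.* We use the commutator argument for subdirect products from [BHMS]. Let $\Delta\subset\pi^r$ be the image of $\pi_1(Y)$.

As $n\ge2$, every projection $Y\to C^2$ is dominant. So $\Delta$ projects onto a subgroup of finite index in each pair of factors. There is therefore a subgroup $\pi'\subset\pi$ of finite index with the following property: for every $\gamma\in\pi'$ and $j\ge2$, some element of $\Delta$ has first coordinate $\gamma$ and $j$-th coordinate $1$.

Given $\gamma_2,\dots,\gamma_r\in\pi'$, choose such an element $\delta_j$ for each $\gamma_j$. Their iterated commutator is
$$[\dots[\delta_2,\delta_3],\dots,\delta_r]=\big([\dots[\gamma_2,\gamma_3],\dots,\gamma_r],\,1,\dots,1\big).$$
Take $\gamma_2\in\pi'\cap\ker\chi$ and $\gamma_3=\dots=\gamma_r=\gamma$ with $\chi(\gamma)\ne1$. Such a $\gamma$ exists in $\pi'$ because $\zeta$ has infinite order. The commutator then acts on $V_{\mathbb R}^r$ by translating the first coordinate by
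$$(1-\chi(\gamma))^{r-2}\,\lambda(\gamma_2).$$

The vectors $\lambda(\gamma_2)$ form a subgroup of finite index in $\Lambda^{2n}$, which is dense by Lemma 3.1. So the closure of the image of $U$ is invariant under all translations of the first coordinate. The same argument applies to each coordinate. ∎

**4.4.** *Proof of Theorem 3.* Suppose first that $W(P)$ is algebraic. Choose cycles $\alpha_i$ of codimension $n$ on $P^r$ whose classes form a basis of the image of $p^*$. Homological and numerical equivalence agree on complex abelian varieties [Li], so there are cycles $\alpha_j'$ with $\alpha_i\cdot\alpha_j'=\delta_{ij}$.

Then $p$ is homologous to
$$q=\sum_i\alpha_i\times p_*\alpha_i'.$$
The correspondence $q$ acts as zero on zero-cycles, since these can be moved off the supports of the $\alpha_i$.

A homologically trivial self-correspondence of an abelian variety is nilpotent [K]. Thus $p-q$ is nilpotent. On $CH_0(P^r)_{\mathbb Q}$ it acts as the idempotent $p_*$, so $p_*=0$ and $z=0$.

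Conversely, suppose that $z$ is constant, with value $c$. The set
$$\{y\in P^r\mid p_*[y]=c\}$$
is a countable union of closed subvarieties, and it contains the image of the connected manifold $\widehat Y$. By Baire's theorem and analytic continuation, one of these subvarieties contains the whole image. By Proposition 4.1 that subvariety is $P^r$. Taking $y_1=0$ gives $c=0$, and so $p_*=0$ on $CH_0(P^r)_{\mathbb Q}$.

By the theorem of Bloch and Srinivas [BS], $p$ is then rationally equivalent to a cycle supported on $B\times P^r$, for some divisor $B\subset P^r$. The image of $p^*$ therefore lies in the Gysin image of $H^{r-2}(\widetilde B,\mathbb Q)$, where $\widetilde B$ is a resolution of $B$.

In genus three we have $r=4$. Polarizable Hodge structures are semisimple, so the Hodge classes in this image lift to Hodge classes in $H^2(\widetilde B,\mathbb Q)$. These are divisor classes. Hence the image of $p^*$ is algebraic, and so is $W(P)$. ∎
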